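\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title[McKean--Vlasov SPDEs through one explicit scheme]
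{McKean--Vlasov SPDEs through one explicit scheme:
existence, uniqueness and propagation of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main theorems of Hong, Li and Liu on
McKean--Vlasov stochastic partial differential equations. Weak solutions are
obtained as limits of a single explicit Euler--Galerkin scheme, which needs to
be tight only in the weakest norm of the problem. Under local monotonicity the
same scheme converges in probability to the strong solution. For weakly
interacting stochastic 2D Navier--Stokes systems, the mean field limit is
derived from the $L^2$ energy estimate alone. In each case the hypotheses are
weaker than the original ones. We also observe that the original local
monotonicity condition rules out dependence on the law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

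A large system of weakly interacting particles is usually studied through its
mean field limit, in which a typical particle feels the others only through its
own law. The limit equations go back to McKean \cite{McK}, and the passage to
the limit, known as propagation of chaos, is surveyed in \cite{Sz}. When each
particle is a random field, such as the velocity of a fluid, one arrives at a
McKean--Vlasov stochastic partial differential equation (MVSPDE)
\begin{equation}\label{eq}
dX_t=A(t,X_t,\cL_{X_t})\,dt+\sigma(t,X_t,\cL_{X_t})\,dW_t ,
\end{equation}
where $\cL_{X_t}$ is the law of $X_t$ and $W$ is a cylindrical Wiener process.

Hong, Li and Liu \cite{HLL} studied \eqref{eq} in the framework that Goldys,
R\"ockner and Zhang \cite{GRZ} had introduced for equations without law
dependence. They proved weak existence under continuity, coercivity and growth
conditions, strong well-posedness under local monotonicity, and propagation of
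chaos for 2D Navier--Stokes systems \cite[Theorems 2.1, 2.3 and 4.4]{HLL}.
Related results cover locally monotone coefficients \cite{HHL}, controlled
equations \cite{Cr}, nonlinear kernels \cite{HLL2} and pseudo-monotone drifts
\cite{HLY}. The aim of this paper is to prove the three theorems of \cite{HLL}
more simply. The central one is weak existence.

\subsection*{Weak and strong solutions}
In \cite{HLL} a weak solution is built in three stages. An existence theorem
for bounded coefficients in $\mathbb R^d$ is taken from \cite{HSS}. A cut-off
is then removed by a compactness argument. Finally the Galerkin limit is taken
by a second compactness argument, in a non-metrizable path space, with
Jakubowski's extension of Skorokhod's theorem. The recent paper \cite{HLY} also
proceeds through a finite-dimensional existence theorem followed by a Galerkin
limit.

We use one approximation and one limit. Two observations make this possible.
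First, if the time step is small compared with the size of the coefficients on
a finite-dimensional ball, the explicit Euler scheme stopped outside that ball
inherits the energy estimate. Since the scheme is explicit, no equation has to
be solved, and the law dependence causes no difficulty. Second, the dissipation
in the energy estimate has compact sublevel sets, and on these the weakest norm
of the problem defines the same topology as the norm in which the coefficients
are continuous. Tightness in the weakest norm is therefore enough.

The ingredients have precedents. Euler polygons were used to construct
solutions of SDEs in \cite{GK96} and of McKean--Vlasov SDEs in \cite{DQ}.
Stopped Euler schemes appear in \cite{LM}, and explicit schemes for monotone
SPDEs, with the step tied to the dimension, in \cite{GM,GSS}. The second
observation is the idea behind Ehrling's lemma and the compactness criterion of
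\cite{GRZ}. We identify the stochastic integral by the method of \cite{BO,HS},
and pass to strong solutions by the method of Gy\"ongy and Krylov \cite{GK96}.

\subsection*{Propagation of chaos}
For the Navier--Stokes particle system, the difficulty is tightness in
$C([0,T];L^2)$. In \cite{HLL} it comes from $H^1$ estimates, which require
$H^1$ assumptions on the data and the kernels. Estimates at that level are also
used in \cite{HLL2,CL}. We instead subtract the solution of the linear Stokes
equation, a device familiar from \cite{BT,F}. The particle is a locally
Lipschitz function of this linear part, whose tightness is elementary. The
limit is then identified by the classical martingale argument (see \cite{Sz}).

\medskip
Besides shortening the proofs, the method gives the following.
\begin{enumerate}[(i)]
\item Weak existence holds with fewer moments of the initial law and with a
weaker continuity assumption in the measure variable.
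\item The strong solution is the limit in probability of an explicit scheme.
\item The mean field limit holds without any $H^1$ assumption.
\end{enumerate}

Section \ref{s2} states the results on weak and strong solutions, and Section
\ref{s3} proves them. Section \ref{s4} treats propagation of chaos. The
Appendix proves two routine estimates and states the general results that we
quote. No result of \cite{HLL} is used. The letter $C$ denotes constants that
do not depend on the approximation parameters.

\section{Weak and strong solutions}\label{s2}

Let $U,\XX,\HH$ be separable Hilbert spaces and $\VV,\YY$ reflexive Banach
spaces, with continuous dense embeddings
\[
\XX\subset\VV\subset\YY\subset\HH\simeq\HH^*\subset\VV^*\subset\XX^* .
\]
We assume that $\XX\subset\HH$ is compact. We write $|\cdot|$ for the norm of
$\HH$, $\la\cdot,\cdot\ra$ for its inner product and the dualities extending
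it, and $\|\cdot\|$ for the Hilbert--Schmidt norm on $L_2(U;\HH)$. For a Banach
space $E$, let $\cP(E)$ be the set of Borel probability measures on $E$, and
$\cP_r(E)$ the subset with finite $r$-th moment, equipped with the Wasserstein
distance $\WW_r$. Stochastic bases satisfy the usual conditions.

Fix $T>0$, $q\ge2$ and a lower semicontinuous $\cN:\YY\to[0,\infty]$ such that
$\{\cN\le1\}$ is compact in $\YY$ and
\begin{equation}\label{N}
\cN(cu)\le c^q\cN(u)\quad(c>0,\ u\in\YY),\qquad
\|u\|_\VV^q\le C\cN(u)\quad(u\in\VV).
\end{equation}
Every function in the class $\mathfrak M^q$ of \cite{HLL} has these properties.
By scaling, each set $\{\cN\le R\}$ is compact in $\YY$. The energy of a path
is
\[
\cE(x):=\sup_{t\le T}|x_t|^2+\int_0^T\cN(x_t)\,dt .
\]

\subsection{Weak solutions}
Let $A$ and $\sigma$ be measurable maps from $[0,T]\times\VV\times\cP(\VV)$ to
$\XX^*$ and $L_2(U;\HH)$, respectively. In the conditions below $t\in[0,T]$ is
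arbitrary, the measures belong to $\cP(\VV)$, and $\gamma_2\ge\gamma_1>1$ and
$\theta_1\ge2$ are constants.

\medskip\noindent\textbf{H1} (Demicontinuity). Let $u_n,u\in\VV$ and
$v\in\XX$. If $u_n\to u$ in $\YY$ and $\mu_n\to\mu$ in $\cP_2(\HH)$, then
\[
\la A(t,u_n,\mu_n),v\ra\to\la A(t,u,\mu),v\ra,\qquad
\sigma(t,u_n,\mu_n)^*v\to\sigma(t,u,\mu)^*v\ \text{ in }U.
\]

\noindent\textbf{H2} (Coercivity). For $u\in\XX$ and $\mu\in\cP_2(\HH)$,
\[
2\la A(t,u,\mu),u\ra+\|\sigma(t,u,\mu)\|^2
\le-\cN(u)+C\big(1+|u|^2+\mu(|\cdot|^2)\big).
\]

\noindent\textbf{H3} (Growth). For $u\in\XX$ and $\mu\in\cP_{\theta_1}(\HH)$,
\begin{align*}
\|A(t,u,\mu)\|_{\XX^*}^{\gamma_1}
&\le C\big(1+\cN(u)+\mu(|\cdot|^{\theta_1})\big)
\big(1+|u|^{\gamma_2}+\mu(|\cdot|^{\theta_1})\big),\\
\|\sigma(t,u,\mu)\|^2&\le C\big(1+|u|^2+\mu(|\cdot|^2)\big).
\end{align*}

\begin{definition}\label{dweak}
A \emph{weak solution} with initial law $\mu_0$ consists of a stochastic basis,
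a cylindrical Wiener process $W$ on $U$, and an adapted process $X$ with
$X_0\sim\mu_0$ and paths in $C([0,T];\XX^*)\cap L^q(0,T;\VV)$, such that almost
surely
\[
\int_0^T\big(\|A(t,X_t,\cL_{X_t})\|_{\XX^*}
+\|\sigma(t,X_t,\cL_{X_t})\|^2\big)dt<\infty
\]
and the integrated form of \eqref{eq} holds in $\XX^*$ on $[0,T]$.
\end{definition}

For such a process $\cL_{X_t}\in\cP(\VV)$ for a.e.\ $t$, by Fubini's theorem.
We set the coefficients to zero where they are undefined. They are then
progressively measurable, because Borel subsets of $\VV$ are Borel in $\XX^*$.

\begin{theorem}\label{th1}
Assume \textbf{H1}--\textbf{H3}, and let $\mu_0\in\cP_p(\HH)$ with $p>2$ and
$p\ge\theta_1$. Then \eqref{eq} has a weak solution with initial law $\mu_0$
such that
\begin{equation}\label{bound}
\E\big[\cE(X)^{p/2}\big]\le C_{p,T}\big(1+\mu_0(|\cdot|^p)\big).
\end{equation}
\end{theorem}

\begin{remark}
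This contains \cite[Theorem 2.1]{HLL}. There \textbf{H1} is required for all
sequences $\mu_n\to\mu$ in $\cP_2(\XX^*)$, which is a stronger condition, and
$p>\theta_1\vee\frac{2(q+\gamma_2)}{\gamma_1}\vee2(2+\gamma_2)$. The estimate
stated there follows from \eqref{bound}, since
$\int_0^T|X_t|^{p-2}\cN(X_t)\,dt\le\cE(X)^{p/2}$.
\end{remark}

\subsection{Strong solutions}
For $x\in C([0,T];\HH)$ put $x^t:=x_{\cdot\wedge t}$ and
\[
\tau_R^x:=\inf\Big\{t\ge0:|x_t|+\int_0^t\cN(x_s)\,ds\ge R\Big\}\wedge T .
\]
For a law $\mu$ on $C([0,T];\HH)$, let $\mu_t$ and $\mu^t$ be the laws of $x_t$
and $x^t$. The local Wasserstein distance of \cite{HLL} is
\[
\mathcal W_R(\mu,\nu)^2:=\inf_\pi\int
\sup_{s\le\tau_R^x\wedge\tau_R^y}|x_s-y_s|^2\,\pi(dx,dy),
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$. Suppose now that $A$
takes values in $\VV^*$. For constants $\beta>1$ and $\theta_2\ge2$, set
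\[
G(u,\mu):=\big(1+\cN(u)+\mu(|\cdot|^{\theta_2})\big)
\big(1+|u|^\beta+\mu(|\cdot|^{\theta_2})\big).
\]

\noindent\textbf{H4} (Local monotonicity). There are $R_0>0$ and measurable
$\rho,\eta\ge0$ with $\rho+\eta\le CG$ such that, for $R>R_0$, $u,v\in\VV$ and
$\mu,\nu\in\cP_{\theta_2}(C([0,T];\HH))$, both
\[
\la A(t,u,\mu_t)-A(t,v,\nu_t),u-v\ra\quad\text{and}\quad
\|\sigma(t,u,\mu_t)-\sigma(t,v,\nu_t)\|^2
\]
are at most
$\big(C+\rho(u,\mu_t)+\eta(v,\nu_t)\big)
\big(|u-v|^2+\mathcal W_R(\mu^t,\nu^t)^2\big)$.

\medskip\noindent\textbf{H5} (Growth). For $u\in\VV$ and
$\mu\in\cP_{\theta_2}(\HH)$, we have
$\|A(t,u,\mu)\|_{\VV^*}^{q/(q-1)}\le CG(u,\mu)$.

\begin{definition}
Let a stochastic basis, a cylindrical Wiener process $W$ and an
$\cF_0$-measurable $\xi$ be given. A \emph{strong solution} is a process $X$ as
in Definition \ref{dweak} on this basis, with $X_0=\xi$, with paths in
$C([0,T];\HH)$, and with $\VV^*$ in place of $\XX^*$.
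\end{definition}

\begin{theorem}\label{th2}
Assume \textbf{H1}--\textbf{H5}, and let $\xi\in L^p(\Omega,\cF_0,\PP;\HH)$
with $p>2$ and $p\ge\theta_1\vee\theta_2$. Then \eqref{eq} has a strong
solution satisfying \eqref{bound}. It is unique among strong solutions with
$\E\sup_t|X_t|^{\theta_2}<\infty$, and its law depends only on the law of
$\xi$. The scheme \eqref{scheme} below converges to it in probability in
$C([0,T];\XX^*)$.
\end{theorem}

This contains \cite[Theorem 2.3]{HLL}. The moment condition in the uniqueness
statement says that \textbf{H4} applies to the law of the solution. The
uniqueness proof in \cite{HLL} uses stronger moment bounds.

\begin{remark}\label{degenerate}
Condition \textbf{H4}, which we have stated as in \cite{HLL}, is more
restrictive than it looks. Fix $t>0$, $m,m'\in\cP(\VV)\cap\cP_{\theta_2}(\HH)$
and $z\in\HH$ with $|z|\ge R$. Let $\mu$ and $\nu$ be the laws of the path
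$s\mapsto z+\frac st(y-z)$ when $y\sim m$ and $y\sim m'$. All these paths start
at $z$ and have $\tau_R=0$. So $\mathcal W_R(\mu^t,\nu^t)=0$, while $\mu_t=m$
and $\nu_t=m'$. Taking $u=v$ in \textbf{H4} gives
$\sigma(t,v,m)=\sigma(t,v,m')$. Now take $u=v+\varepsilon w$ with $w\in\XX$,
divide by $\varepsilon$ and let $\varepsilon\downarrow0$. By \textbf{H1} and
Lemma \ref{lN} below, $\la A(t,v,m)-A(t,v,m'),w\ra\le0$ for every $w$, so
$A(t,v,m)=A(t,v,m')$. Thus, under the hypotheses of Theorem \ref{th2}, the
coefficients do not depend on $m$ for $t>0$.

We do not exploit this. Our proof applies \textbf{H4} only to the laws of two
solutions, and only to obtain pathwise uniqueness. Theorem \ref{th1} and part
(i) of Theorem \ref{th4} do not assume \textbf{H4}.
\end{remark}

\subsection{Example: the Navier--Stokes equations}\label{sNS}
Let $\mathscr O\subset\mathbb R^d$, $d\in\{2,3\}$, be a smooth bounded domain,
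and $\mathscr V$ the space of smooth, compactly supported, divergence-free
fields on it. Let $\HH=\YY$, $\VV$ and $\XX$ be the closures of $\mathscr V$ in
$L^2$, $H^1$ and $H^3$. Put $\|u\|_\VV:=\|\nabla u\|_{L^2}$, $q=2$, and
$\cN:=\|\cdot\|_\VV^2$, extended by $+\infty$. Write $\Delta:\VV\to\VV^*$ for
the Stokes operator, $B(u,v)$ for the convection term $(u\cdot\nabla)v$ as an
element of $\VV^*$, and $B(u):=B(u,u)$. Consider
\begin{equation}\label{NS}
dX_t=\big[\Delta X_t-B(X_t)+K(t,X_t,\cL_{X_t})\big]dt
+\sigma(t,X_t,\cL_{X_t})\,dW_t .
\end{equation}
Here $K$ and $\sigma$ take values in $\HH$ and $L_2(U;\HH)$, are measurable,
are continuous in $(u,\mu)\in\HH\times\cP_2(\HH)$, and satisfy
$|K|^2+\|\sigma\|^2\le C(1+|u|^2+\mu(|\cdot|^2))$.

Integration by parts gives $\la B(u,v),v\ra=0$ and
\begin{equation}\label{B1}
\|\Delta u\|_{\XX^*}\le C|u|,\qquad \|B(u,v)\|_{\XX^*}\le C|u||v|,\qquad
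\|B(u,v)\|_{\VV^*}\le\|u\|_{L^4}\|v\|_{L^4}.
\end{equation}
Hence \textbf{H1}--\textbf{H3} hold with $\gamma_1=\gamma_2=\theta_1=2$, and
Theorem \ref{th1} applies for every $p>2$. If $d=2$, Ladyzhenskaya's inequality
$\|u\|_{L^4}^2\le C|u|\|u\|_\VV$ gives \textbf{H5} for any
$\beta,\theta_2\ge2$, and also
\[
\la\Delta(u-v)-B(u)+B(v),u-v\ra\le C\|v\|_\VV^2|u-v|^2 .
\]
So Theorem \ref{th2} applies whenever $K$ and $\sigma$ satisfy \textbf{H4}.

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{s3}

Throughout this section \textbf{H1}--\textbf{H3} hold, $p>2$ and
$p\ge\theta_1$. We fix a stochastic basis carrying $W$ and an
$\cF_0$-measurable $\xi\sim\mu_0\in\cP_p(\HH)$.

\subsection{The explicit scheme}

\begin{lemma}\label{lN}
The function $\cN$ is bounded on bounded subsets of $\XX$, and $\cN(0)=0$. If
\textbf{H5} holds, then $\cN\le C\|\cdot\|_\VV^q$ on $\VV$.
\end{lemma}

\begin{proof}
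For $u\in\XX$, \textbf{H2} gives
$\cN(u)\le2|\la A(0,u,\delta_0),u\ra|+C(1+|u|^2)<\infty$. Hence $\cN(0)=0$ by
\eqref{N}. If $\|u\|_\XX\le R$, then \textbf{H3} yields
$\cN(u)\le C_R(1+\cN(u))^{1/\gamma_1}$, which bounds $\cN(u)$ because
$\gamma_1>1$. In the same way, \textbf{H5} bounds $\cN$ on
$\{u\in\XX:\|u\|_\VV\le1\}$. The last claim follows by scaling, density and
lower semicontinuity.
\end{proof}

Since $\XX\subset\HH$ is compact, the spectral theorem provides an orthonormal
basis $(e_j)$ of $\HH$ that is an orthogonal basis of $\XX$. Then
\begin{equation}\label{norms}
\|a\|_{\XX^*}^2=\sum_j\frac{\la a,e_j\ra^2}{\|e_j\|_\XX^2},\qquad
\|b\|^2=\sum_j\|b^*e_j\|_U^2 .
\end{equation}
In particular $P_na:=\sum_{j\le n}\la a,e_j\ra e_j$ is a contraction of both
$\XX^*$ and $\HH$. Let $D_n:=\{u\in P_n\HH:|u|\le n\}$. By Lemma \ref{lN} and
\textbf{H3} there is $K_n\ge1$ such that
\[
|P_nA(t,u,\mu)|+\|\sigma(t,u,\mu)\|\le K_n
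\qquad\text{for }t\le T,\ u\in D_n,\ \mu(D_n)=1 .
\]
Choose a step $0<h_n\le\min(n^{-1},K_n^{-4})$ and put
$\kappa_n(t):=h_n\lfloor t/h_n\rfloor$. The scheme is
\begin{equation}\label{scheme}
\begin{gathered}
X^n_t=P_n\xi+\int_0^ta^n_s\,ds+\int_0^tb^n_s\,dW_s,\\
\chi^n_s:=\mathbf 1\big\{|X^n_{\kappa_n(s)}|\le n\big\},\qquad
Y^n_s:=\chi^n_sX^n_{\kappa_n(s)},\\
a^n_s:=\chi^n_sP_nA(s,Y^n_s,\cL_{Y^n_s}),\qquad
b^n_s:=\chi^n_sP_n\sigma(s,Y^n_s,\cL_{Y^n_s}).
\end{gathered}
\end{equation}
These formulas define $X^n$ recursively, one time step after another, and the
law of $X^n$ depends only on $\mu_0$. Since $Y^n_s\in D_n$, we have
$|a^n_s|+\|b^n_s\|\le K_n$.

\begin{lemma}\label{lbound}
Let $\cE_n:=\sup_t|X^n_t|^2+\int_0^T\cN(Y^n_t)\,dt$. Then
\begin{gather}
\E\big[\cE_n^{p/2}\big]\le C_{p,T}\big(1+\mu_0(|\cdot|^p)\big),\label{En}\\
\sup_{t\le T}\E\|b^n_t\|^p\le C,\qquad
\int_0^T\|a^n_t\|_{\XX^*}^{\gamma_1}dt\le C(1+\cE_n)^{1+\gamma_2/2}.\label{ab}
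\end{gather}
Moreover, $(X^n)$ is tight in $C([0,T];\XX^*)$.
\end{lemma}

\begin{proof}
Put $\delta_t:=X^n_t-X^n_{\kappa_n(t)}$. Then
$\la a^n_t,X^n_t\ra=\la a^n_t,Y^n_t\ra+\la a^n_t,\delta_t\ra$. By \textbf{H2}
and \textbf{H3},
\[
2\la a^n_t,X^n_t\ra+\|b^n_t\|^2\le-\cN(Y^n_t)+r_t^2,\qquad\|b^n_t\|\le r_t,
\]
where
\[
r_t^2:=C\big(1+|Y^n_t|^2+\E|Y^n_t|^2\big)+2K_n|\delta_t| .
\]
(If $\chi^n_t=0$, then $a^n_t$, $b^n_t$ and $\cN(Y^n_t)$ all vanish.) The
Burkholder--Davis--Gundy (BDG) inequality and the choice of $h_n$ give
\[
\E(K_n|\delta_t|)^{p/2}\le C\big(K_n^2h_n^{1/2}\big)^{p/2}\le C .
\]
Therefore $\E r_t^p\le C(1+\E\sup_{s\le t}|X^n_s|^p)$, and the right side is
finite because $a^n$ and $b^n$ are bounded. It\^o's formula in $P_n\HH$ and the
energy estimate of Lemma \ref{lenergy} give \eqref{En}. As $p\ge\theta_1$, the
moments $\E|Y^n_t|^{\theta_1}$ are uniformly bounded, so \eqref{ab} follows
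from \textbf{H3}. Tightness follows from \eqref{En}, \eqref{ab} and Lemma
\ref{ltight}.
\end{proof}

\subsection{Proof of existence of weak solutions}
Fix an orthonormal basis $(g_k)$ of $U$. We identify $W$ with the sequence of
Brownian motions $W(g_k)$, a random element of the Polish space
$C([0,T];\mathbb R^{\mathbb N})$. The extra component $Z^n$ in the next
statement is needed only for Theorem \ref{th2}.

\begin{proposition}\label{plimit}
Let $Z^n$ be continuous adapted $\XX^*$-valued processes. Suppose that, along a
subsequence, $\Xi^n:=(X^n,Z^n,W)$ converges in law to $\Xi=(X,Z,W')$ in
$C([0,T];\XX^*\times\XX^*\times\mathbb R^{\mathbb N})$. Then $(X,W')$ is a weak
solution with initial law $\mu_0$ for the augmented filtration generated by
$\Xi$, and \eqref{bound} holds.
\end{proposition}

\begin{proof}
The assertions about $\Xi$ proved in Steps 1--3 depend only on its law. By
Skorokhod's representation theorem we may therefore assume in these steps that
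$\Xi^n=(X^n,Z^n,W^n)\to\Xi$ almost surely. The objects
$\chi^n,Y^n,a^n,b^n,\cE_n$ are Borel functions of $X^n$, so they are defined on
the new space and still satisfy \eqref{En} and \eqref{ab}. Write
$\lambda:=dt\otimes\PP$.

\smallskip
\textbf{Step 1: convergence in $\YY$.} By \eqref{En},
$\PP(\sup_t|X^n_t|>n)\le Cn^{-p}$. By the Borel--Cantelli lemma, almost surely
$\chi^n\equiv1$ for all large $n$. Since $h_n\to0$, it follows that
\begin{equation}\label{Yconv}
\sup_{t\le T}\|Y^n_t-X_t\|_{\XX^*}\to0\quad\text{a.s.}
\end{equation}
Extend $|\cdot|$, $\|\cdot\|_\VV$ and $\cN$ to $\XX^*$ by $+\infty$. Their
sublevel sets are weakly compact in $\XX^*$, hence closed, so all three
functions are lower semicontinuous. Fatou's lemma, \eqref{En} and \eqref{N} now
give \eqref{bound} and $\E\int_0^T\|X_t\|_\VV^q\,dt<\infty$. Also
$X_0\sim\mu_0$, because $P_n\xi\to\xi$.

Fix $\varepsilon,R>0$. The inclusion of the compact set $\{\cN\le R\}\subset\YY$
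into $\XX^*$ is continuous and injective, so its inverse is uniformly
continuous. Thus there is $\delta>0$ such that
\[
\cN(u)\le R,\quad\cN(v)\le R,\quad\|u-v\|_{\XX^*}<\delta
\quad\Longrightarrow\quad\|u-v\|_\YY<\varepsilon .
\]
Chebyshev's inequality for $\cN(Y^n)$ and $\cN(X)$ gives
\[
\lambda\big(\|Y^n-X\|_\YY\ge\varepsilon\big)
\le\lambda\big(\|Y^n-X\|_{\XX^*}\ge\delta\big)+C/R .
\]
Let $n\to\infty$, using \eqref{Yconv}, and then let $R\to\infty$. We find that
$Y^n\to X$ in $\YY$ in $\lambda$-measure, and so $\lambda$-a.e.\ along a
subsequence. For a.e.\ $t$, the variables $Y^n_t$ then converge to $X_t$ almost
surely in $\HH$ and are bounded in $L^p(\Omega;\HH)$ with $p>2$. Hence
$\cL_{Y^n_t}\to\cL_{X_t}$ in $\cP_2(\HH)$ for a.e.\ $t$.

\smallskip
\textbf{Step 2: convergence of the coefficients.} Put
$a_t:=A(t,X_t,\cL_{X_t})$ and $b_t:=\sigma(t,X_t,\cL_{X_t})$, and let $l$ be a
finite combination of the $e_j$. For large $n$ we have $P_nl=l$, so Step 1 and
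\textbf{H1} give
\[
\la a^n,l\ra\to\la a,l\ra,\qquad(b^n)^*l\to b^*l\qquad\lambda\text{-a.e.}
\]
By \eqref{norms}, $\|a\|_{\XX^*}\le\liminf\|a^n\|_{\XX^*}$ and
$\|b\|\le\liminf\|b^n\|$ almost everywhere. Note that $\liminf\cE_n<\infty$
a.s.\ by \eqref{En}. So Fatou's lemma and \eqref{ab} give
\begin{equation}\label{integr}
\int_0^T\|a_t\|_{\XX^*}^{\gamma_1}dt<\infty\ \text{ a.s.},\qquad
\E\int_0^T\|b_t\|^p\,dt<\infty .
\end{equation}
By \eqref{ab} and Vitali's theorem, $(b^n)^*l\to b^*l$ in $L^2(\lambda;U)$. For
the drift, set $d^n:=|\la a^n-a,l\ra|$. For every $L>0$,
\[
\int_0^Td^n_t\,dt\le\int_0^T(d^n_t\wedge L)\,dt
+L^{1-\gamma_1}\int_0^T(d^n_t)^{\gamma_1}dt .
\]
The first integral on the right tends to $0$ a.s. The second is bounded in
probability, by \eqref{En}, \eqref{ab} and \eqref{integr}. As $L$ is arbitrary,
$\int_0^Td^n_t\,dt\to0$ in probability.

\smallskip
\textbf{Step 3: the martingale property.} Let $g$ be a finite combination of
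the $g_k$, and put
\[
M_t:=\la X_t-X_0,l\ra-\int_0^t\la a_s,l\ra\,ds+W'_t(g),\qquad
V_t:=\int_0^t\|b_s^*l+g\|_U^2\,ds .
\]
Define $M^n$ and $V^n$ in the same way from $X^n,a^n,b^n,W^n$. On the original
space $M^n_t=\int_0^t\la(b^n_s)^*l+g,dW_s\ra_U$. Hence
$\sup_{n,t}\E|M^n_t|^p<\infty$ by BDG. Moreover, for $s\le t$ and every bounded
continuous function $\Phi$ of the path on $[0,s]$,
\[
\E\big[(M^n_t-M^n_s)\Phi(\Xi^n)\big]=0,\qquad
\E\big[\big((M^n_t)^2-V^n_t-(M^n_s)^2+V^n_s\big)\Phi(\Xi^n)\big]=0 .
\]
These statements concern only the law of $\Xi^n$, so they hold on the new
space. By Step 2, $V^n_t\to V_t$ in $L^1$ and $M^n_t\to M_t$ in probability.
The latter convergence holds in $L^2$, since $p>2$. Both identities therefore
pass to the limit. So $M$ is a continuous martingale with quadratic variation
$V$ for the filtration generated by $\Xi$, and hence for its usual
augmentation.

\smallskip
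\textbf{Step 4: the equation.} Taking $l=0$, L\'evy's characterization shows
that $W'$ is a cylindrical Wiener process for this filtration. Let $M^j$ be the
martingale $M$ for $l=e_j$ and $g=0$. By polarization,
\[
[M^j]_t=\int_0^t\|b_s^*e_j\|_U^2\,ds,\qquad
[M^j,W'(g_k)]_t=\int_0^t\la b_s^*e_j,g_k\ra_U\,ds .
\]
For $I^j_t:=\int_0^t\la b_s^*e_j,dW'_s\ra_U$ this gives
$[M^j,I^j]=[I^j]=[M^j]$. Thus $[M^j-I^j]=0$, and $M^j=I^j$. This is \eqref{eq}
tested against $e_j$. By \eqref{norms} and \eqref{integr}, the equation holds
in $\XX^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{lbound} and Prokhorov's theorem, $(X^n,0,W)$ converges in law
along a subsequence. Apply Proposition \ref{plimit}.
\end{proof}

\subsection{Proof of existence and uniqueness of strong solutions}
Assume in addition \textbf{H4}, \textbf{H5} and $p\ge\theta_2$. Let $X$ be a
weak solution with $\E\sup_t|X_t|^{\theta_2}<\infty$. By Lemma \ref{lN},
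$\int_0^T\cN(X_t)\,dt<\infty$ a.s., so by \textbf{H5} the drift belongs to
$L^{q/(q-1)}(0,T;\VV^*)$ a.s. Thus the equation holds in $\VV^*$ and Lemma
\ref{lito} applies. In particular $X$ is continuous in $\HH$, and it is a
strong solution on its own basis.

\begin{lemma}\label{luniq}
Two such solutions $X,X'$ with the same basis, Wiener process and initial value
coincide.
\end{lemma}

\begin{proof}
Fix $R>R_0$, and put $Z:=X-X'$, $\tau:=\tau_R^X\wedge\tau_R^{X'}$ and
\[
\varphi_t:=C+\rho(X_t,\cL_{X_t})+\eta(X'_t,\cL_{X'_t}),\qquad
D_t:=\E\sup_{s\le t\wedge\tau}|Z_s|^2\le4R^2 .
\]
Since $\rho+\eta\le CG$, we have $\int_0^\tau\varphi_t\,dt\le C_R$. So
$\psi_t:=\E[\varphi_t\mathbf 1_{t\le\tau}]$ is integrable. The pair $(X,X')$ is
a coupling, so $\mathcal W_R((\cL_X)^t,(\cL_{X'})^t)^2\le D_t$. By It\^o's
formula and \textbf{H4},
\begin{equation}\label{dZ}
d|Z_t|^2\le3\varphi_t(|Z_t|^2+D_t)\,dt+dM_t,\qquad
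d[M]_t\le4|Z_t|^2\varphi_t(|Z_t|^2+D_t)\,dt,
\end{equation}
where $M_{\cdot\wedge\tau}$ is a martingale. Multiply $|Z_t|^2$ by
$\exp(-4\int_0^t\varphi_s\,ds)$, which is bounded below up to time $\tau$, and
take expectations at $t\wedge\tau$. This gives
\[
\E\int_0^{t\wedge\tau}\varphi_s|Z_s|^2ds\le C_R\int_0^t\psi_sD_s\,ds .
\]
Applying BDG and Young's inequality to \eqref{dZ}, we obtain
\[
D_t\le C\,\E\int_0^{t\wedge\tau}\varphi_s(|Z_s|^2+D_s)\,ds
\le C_R\int_0^t\psi_sD_s\,ds .
\]
So $D\equiv0$ by Gronwall's lemma. Almost surely $\tau=T$ for large $R$, and
the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Take two subsequences $(n_k)$ and $(m_k)$. Along a further subsequence,
$(X^{n_k},X^{m_k},W)$ converges in law to some $(X,X',W')$, and $X_0=X'_0$.
Apply Proposition \ref{plimit} to each of the first two components, with the
other in the role of $Z$. It shows that $X$ and $X'$ are solutions for the same
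filtration and Wiener process, both satisfying \eqref{bound}. By Lemma
\ref{luniq}, $X=X'$.

By Lemma \ref{lGK}, $X^n$ therefore converges in probability in
$C([0,T];\XX^*)$ on the given basis. The limit $X$ is adapted and $X_0=\xi$.
Proposition \ref{plimit}, applied to $(X^n,0,W)$, shows that $X$ satisfies
\eqref{eq} and \eqref{bound} for the filtration generated by $(X,W)$. The
stochastic integral is the same for the given, larger filtration. So $X$ is a
strong solution, and it is unique by Lemma \ref{luniq}. Its law is the limit of
the laws of $X^n$, which depend only on $\mu_0$.
\end{proof}

\section{Propagation of chaos}\label{s4}

We use the notation of Subsection \ref{sNS} with $d=2$. Let
$\mathbb C:=C([0,T];\HH)$, and let $\bS:=\mathbb C\cap L^2(0,T;\VV)$ with the
norm $\|x\|_\bS:=\cE(x)^{1/2}$.

\subsection{Main results}
Given measurable kernels $\tilde K$ and $\tilde\sigma$ on
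$[0,T]\times\HH\times\HH$, with values in $\HH$ and $L_2(U;\HH)$, put
\[
K(t,u,\mu):=\int\tilde K(t,u,v)\,\mu(dv),\qquad
\sigma(t,u,\mu):=\int\tilde\sigma(t,u,v)\,\mu(dv).
\]
With independent cylindrical Wiener processes $W^1,\dots,W^N$, the particle
system is
\begin{equation}\label{IPS}
\begin{gathered}
dX^{N,i}_t=\big[\Delta X^{N,i}_t-B(X^{N,i}_t)+K(t,X^{N,i}_t,\cS^N_t)\big]dt
+\sigma(t,X^{N,i}_t,\cS^N_t)\,dW^i_t,\\
X^{N,i}_0=\xi^{N,i},\qquad\cS^N:=\frac1N\sum_{j=1}^N\delta_{X^{N,j}} .
\end{gathered}
\end{equation}

\noindent\textbf{A1.} Each $F\in\{\tilde K,\tilde\sigma\}$ satisfies, in the
norm of its range, $\|F(t,u,v)\|\le C(1+|u|+|v|)$ and
\[
\|F(t,u,v)-F(t,u',v')\|\le C(1+|u|+|v|+|u'|+|v'|)(|u-u'|+|v-v'|).
\]

\noindent\textbf{A2.} The $\cF_0$-measurable vector
$(\xi^{N,1},\dots,\xi^{N,N})$ is exchangeable, $\cS^N_0\to\mu_0$ in probability
in $\cP(\HH)$, and $\sup_N\E|\xi^{N,1}|^p<\infty$ for every $p$.

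\medskip
For fixed $N$, \eqref{IPS} is an equation in $\HH^N$ without law dependence. By
\textbf{A1} and Subsection \ref{sNS} it satisfies \textbf{H1}--\textbf{H5},
with $\rho=\eta=C_N(1+\|\cdot\|^2_{\VV^N})$. Theorem \ref{th2} gives a unique
solution, with all moments finite. Uniqueness of its law shows that it is
exchangeable.

For $l\in\XX$, $x\in\mathbb C$ and $\nu\in\cP_2(\mathbb C)$, the first two
bounds in \eqref{B1} allow us to define
\begin{align*}
M_l(t,x,\nu)&:=\la x_t-x_0,l\ra
-\int_0^t\la\Delta x_s-B(x_s)+K(s,x_s,\nu_s),l\ra\,ds,\\
\widetilde M_l(t,x,\nu)&:=M_l(t,x,\nu)^2
-\int_0^t\|\sigma(s,x_s,\nu_s)^*l\|_U^2\,ds .
\end{align*}

\begin{definition}
Let $\mathfrak S$ be the set of $\Gamma\in\cP(\mathbb C)$ such that
$\Gamma_0=\mu_0$, $\Gamma(\|\cdot\|_\bS^p)<\infty$ for every $p$, and
$M_l(\cdot,\cdot,\Gamma)$ and $\widetilde M_l(\cdot,\cdot,\Gamma)$ are
martingales under $\Gamma$, for the canonical filtration and all $l\in\XX$. We
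call its elements \emph{martingale solutions} of \eqref{NS}.
\end{definition}

Since $\|\Delta u-B(u)\|_{\VV^*}\le C(1+|u|)\|u\|_\VV$, these are martingale
solutions in the sense of \cite{HLL}.

\begin{theorem}\label{th4}
Assume \textbf{A1} and \textbf{A2}.
\begin{enumerate}[(i)]
\item The sequence $(\cS^N)$ is tight in $\cP_4(\mathbb C)$, hence in
$\cP_2(\mathbb C)$. Every limit in law belongs to $\mathfrak S$ almost surely.
\item If $\mathfrak S$ has a single element $\Gamma$, then
$\E\big[\WW_2(\cS^N,\Gamma)^2\big]\to0$, where $\WW_2$ is the distance of
$\cP_2(\mathbb C)$. This is the case if $K$ and $\sigma$ satisfy \textbf{H4}.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.4]{HLL}, where the kernels must also have linear
growth in $\VV$ and the initial data must be bounded in $L^2(\Omega;\VV)$. By
Remark \ref{degenerate}, the Stokes drag $\tilde K=c_0(u-v)$ with $c_0\ne0$
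does not satisfy \textbf{H4}. Part (i) applies to it, but we do not prove the
uniqueness that part (ii) would require.
\end{remark}

\subsection{A priori estimates}
Write $X:=X^{N,1}$, $f_t:=K(t,X_t,\cS^N_t)$ and $b_t:=\sigma(t,X_t,\cS^N_t)$.
Put $r_t^2:=C(1+|X_t|^2+\cS^N_t(|\cdot|^2))$. By \textbf{A1}, for a suitable
$C$, both $|f_t|^2$ and $2|\la f_t,X_t\ra|+\|b_t\|^2$ are at most $r_t^2$.
Jensen's inequality and exchangeability give $\E r_t^p\le C_p(1+\E|X_t|^p)$.
Since $\la B(X_t),X_t\ra=0$, Lemmas \ref{lito} and \ref{lenergy} yield
\begin{equation}\label{pbound}
\sup_N\Big(\E\|X^{N,1}\|_\bS^p+\sup_{t\le T}\E r_t^p\Big)<\infty
\qquad\text{for every }p\ge2 .
\end{equation}

\subsection{Tightness of the empirical measures}

\begin{lemma}\label{lXtight}
The sequence $(X^{N,1})$ is tight in $\mathbb C$.
\end{lemma}

\begin{proof}
Let $z^N$, with paths in $\bS$, solve the linear Stokes equation
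\[
dz^N_t=(\Delta z^N_t+f_t)\,dt+b_t\,dW^1_t,\qquad z^N_0=\xi^{N,1}.
\]

\textbf{Step 1: $(z^N)$ is tight in $\bS$.} Let $Q_m$ be the orthogonal
projection that removes the first $m$ Stokes eigenfunctions. It commutes with
$\Delta$, so It\^o's formula and BDG give
\begin{equation}\label{high}
\E\|Q_mz^N\|_\bS^2\le C\,\E|Q_m\xi^{N,1}|^2
+C\,\E\int_0^T\big(|Q_mf_t|^2+\|Q_mb_t\|^2\big)dt .
\end{equation}
We claim that the right side tends to $0$ as $m\to\infty$, uniformly in $N$.
The laws $\cL_{\xi^{N,1}}=\E\cS^N_0$ converge to $\mu_0$, so they are tight in
$\HH$, and their fourth moments are bounded. As $Q_m\to0$ uniformly on compact
sets, this settles the first term. For the second, put
\[
\omega_{m,R}(t):=\sup_{\|u\|_\VV,\|v\|_\VV\le R}
\big(|Q_m\tilde K(t,u,v)|^2+\|Q_m\tilde\sigma(t,u,v)\|^2\big)\le C_R .
\]
Balls of $\VV$ are compact in $\HH$ and the kernels are continuous, so
$\omega_{m,R}(t)\to0$ for each $t$ and $R$. For each $j$, the set of
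$(t,\omega)$ where $\|X^{N,1}_t\|_\VV\vee\|X^{N,j}_t\|_\VV>R$ has measure at
most $C/R^2$, by \eqref{pbound}. By the Jensen and Cauchy--Schwarz
inequalities, the second term in \eqref{high} is thus at most
$C\int_0^T\omega_{m,R}(t)\,dt+C/R$. This proves the claim.

By \eqref{high} with $m=0$, \eqref{pbound} and Lemma \ref{ltight} with $\VV$ in
place of $\XX$, the sequence $(z^N)$ is tight in $C([0,T];\VV^*)$. Hence
$((I-Q_m)z^N)_N$ is tight in $\bS$ for each $m$. Together with the claim and
the completeness of $\bS$, this shows that $(z^N)$ is tight in $\bS$.

\smallskip
\textbf{Step 2: the nonlinear part.} Let $\mathscr G_R$ be the set of pairs
$(x,z)\in\bS\times\bS$ such that $\|x\|_\bS\le R$, $x_0=z_0$ and
\[
\partial_t(x-z)=\Delta(x-z)-B(x)\quad\text{in }L^2(0,T;\VV^*).
\]
For two such pairs $(x,z)$ and $(x',z')$, put $\zeta:=z-z'$, $w:=x-x'-\zeta$
and $\alpha_t:=\|x_t\|_{L^4}+\|x'_t\|_{L^4}$. By \eqref{B1},
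$\|B(x)-B(x')\|_{\VV^*}\le\alpha\|w+\zeta\|_{L^4}$. The inequalities of Young
and Ladyzhenskaya then give
\[
\frac d{dt}|w|^2\le-2\|w\|_\VV^2+2\alpha\|w+\zeta\|_{L^4}\|w\|_\VV
\le C\alpha^4|w|^2+2\alpha^2\|\zeta\|_{L^4}^2 .
\]
We have $w_0=0$, $\int_0^T\alpha^4dt\le CR^4$ and
$\int_0^T\|\zeta\|_{L^4}^4dt\le C\|\zeta\|_\bS^4$. Gronwall's lemma yields
\begin{equation}\label{lip}
\sup_{t\le T}|x_t-x'_t|\le C_R\|z-z'\|_\bS .
\end{equation}
Given $\varepsilon>0$, Step 1 and \eqref{pbound} provide $R$ and a compact set
$\mathscr K\subset\bS$ such that, for every $N$, with probability at least
$1-\varepsilon$ we have $(X^{N,1},z^N)\in\mathscr G_R$ and $z^N\in\mathscr K$.
By \eqref{lip}, the set of $x$ with $(x,z)\in\mathscr G_R$ for some
$z\in\mathscr K$ is totally bounded in $\mathbb C$. The lemma follows.
\end{proof}

Choose compact sets $\mathscr K_m\subset\mathbb C$ with
$\sup_N\PP(X^{N,1}\notin\mathscr K_m)\le\varepsilon4^{-m}$. The set
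\[
\big\{\nu:\ \nu(\|\cdot\|_{\mathbb C}^5)\le R,\ \
\nu(\mathscr K_m^c)\le2^{-m}\text{ for all }m\ge1\big\}
\]
is tight and has uniformly integrable fourth moments, so it is relatively
compact in $\cP_4(\mathbb C)$. By exchangeability, Markov's inequality and
\eqref{pbound}, it contains $\cS^N$ with probability at least
$1-\varepsilon-C/R$. Thus $(\cS^N)$ is tight in $\cP_4(\mathbb C)$.

\subsection{Proof of Theorem \ref{th4}}
Let $\cS^N\to\cS$ in law in $\cP_4(\mathbb C)$ along a subsequence. By
\textbf{A2}, $\cS_0=\mu_0$ a.s. By \eqref{pbound} and lower semicontinuity,
$\E\,\cS(\|\cdot\|_\bS^p)<\infty$ for every $p$.

Fix $l\in\XX$, $s<t$, a bounded continuous function $\Phi$ of the path on
$[0,s]$, and $F\in\{M_l,\widetilde M_l\}$. Put
\[
\Pi(\nu):=\int\big(F(t,x,\nu)-F(s,x,\nu)\big)\Phi(x)\,\nu(dx).
\]
This functional is continuous on $\cP_4(\mathbb C)$. Indeed, if $\nu^k\to\nu$,
we can realize $x^k\sim\nu^k$ and $x\sim\nu$ on one probability space so that
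$x^k\to x$ in $L^4(\Omega;\mathbb C)$. By \eqref{B1} and \textbf{A1}, the
increments of $M_l$ and of $\sigma^*l$ between $(x,\nu)$ and $(x^k,\nu^k)$ are
bounded, uniformly in time and in $k$, by
\[
C\big(1+\|x\|_{\mathbb C}+\|x^k\|_{\mathbb C}\big)
\big(\|x-x^k\|_{\mathbb C}+\WW_2(\nu,\nu^k)\big).
\]
This tends to $0$ in $L^2$. So $M_l$ converges in $L^2$ and $\widetilde M_l$ in
$L^1$.

The process $F^i_t:=F(t,X^{N,i},\cS^N)$ is a stochastic integral with respect
to $W^i$, and by \eqref{pbound} it is bounded in $L^2$ uniformly in $N$. For
different $i$ these martingales are orthogonal, and $\Phi(X^{N,i})$ is
$\cF_s$-measurable. Therefore
\[
\E\,\Pi(\cS^N)^2=\frac1{N^2}\sum_{i=1}^N
\E\big[(F^i_t-F^i_s)^2\Phi(X^{N,i})^2\big]\le\frac CN .
\]
By continuity, $\Pi(\cS)=0$ a.s. Let $l$ run over a countable dense subset of
$\XX$, $s$ and $t$ over the rationals, and $\Phi$ over a countable
multiplicative class that contains $1$ and generates $\sigma(x_r:r\le s)$. By
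density, continuity in time and a monotone class argument,
$\cS\in\mathfrak S$ a.s. This proves (i).

If $\mathfrak S=\{\Gamma\}$, then (i) gives $\WW_2(\cS^N,\Gamma)\to0$ in
probability. The fourth moments of these distances are bounded by
\eqref{pbound}, so the convergence holds in $L^2$.

Finally, suppose that $K$ and $\sigma$ satisfy \textbf{H4}, and let
$\Gamma\in\mathfrak S$. Under $\Gamma$, the process
$x_t-x_0-\int_0^t[\Delta x_s-B(x_s)+K(s,x_s,\Gamma_s)]\,ds$ is a continuous
square integrable martingale in the Hilbert space $\VV^*$. Its quadratic
variation is determined by $\sigma(s,x_s,\Gamma_s)$. By Lemma \ref{lrep},
$\Gamma$ is the law of a strong solution of \eqref{NS} on some stochastic
basis, with all moments finite. By Subsection \ref{sNS} and Theorem \ref{th2},
this law is determined by $\mu_0$. Since $\mathfrak S$ is nonempty by (i), it
has exactly one element. \qed

\section{Appendix}

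We first prove the two routine estimates used above. All integrands are
progressively measurable.

\begin{lemma}\label{lenergy}
Let $p\ge2$, and let $Z$ be a continuous adapted $\HH$-valued process with
$\E\sup_t|Z_t|^p<\infty$. Suppose that $y,r\ge0$ and $b$ satisfy
\begin{gather*}
|Z_t|^2+\int_0^ty_s\,ds\le|Z_0|^2+\int_0^tr_s^2\,ds
+2\int_0^t\la Z_s,b_s\,dW_s\ra,\\
\|b_t\|\le r_t,\qquad\E r_t^p\le c\Big(1+\E\sup_{s\le t}|Z_s|^p\Big).
\end{gather*}
Then $\E\big(\sup_t|Z_t|^2+\int_0^Ty_t\,dt\big)^{p/2}
\le C_{p,T,c}(1+\E|Z_0|^p)$.
\end{lemma}

\begin{proof}
Let $m(t):=\E(\sup_{s\le t}|Z_s|^2+\int_0^ty_s\,ds)^{p/2}$. By BDG, the
stochastic integral contributes to $m(t)$ at most
\[
C\,\E\Big[\sup_{s\le t}|Z_s|^{p/2}\Big(\int_0^tr_s^2\,ds\Big)^{p/4}\Big]
\le\frac12\E\sup_{s\le t}|Z_s|^p+C\int_0^t\E r_s^p\,ds .
\]
Hence $m$ is finite and $m(t)\le C(1+\E|Z_0|^p)+C\int_0^tm(s)\,ds$. Apply
Gronwall's lemma.
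\end{proof}

\begin{lemma}\label{ltight}
Let $Z^n_t=Z^n_0+\int_0^ta^n_s\,ds+\int_0^tb^n_s\,dW_s$ in $\XX^*$. Suppose
that $\sup_t|Z^n_t|$ and $\int_0^T\|a^n_t\|_{\XX^*}^\gamma dt$ are bounded in
probability for some $\gamma>1$, and that $\sup_{n,t}\E\|b^n_t\|^p<\infty$ for
some $p>2$. Then $(Z^n)$ is tight in $C([0,T];\XX^*)$.
\end{lemma}

\begin{proof}
Fix $0<\alpha<\min(1-\frac1\gamma,\frac12-\frac1p)$. By H\"older's inequality,
the $\alpha$-H\"older seminorms of the drift terms are bounded in probability.
The same holds for the stochastic integrals by Kolmogorov's criterion, since
$\E|\int_s^tb^n\,dW|^p\le C|t-s|^{p/2}$. Balls of $\HH$ are compact in $\XX^*$,
so the Arzel\`a--Ascoli theorem applies.
\end{proof}

We also quote three general results. The last is used only in Theorem
\ref{th4}(ii), and none of them is needed for Theorem \ref{th1}.

\begin{lemma}[It\^o's formula \cite{KR,GK82}]\label{lito}
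Let $Z_t=Z_0+\int_0^ta_s\,ds+\int_0^tb_s\,dW_s$ in $\VV^*$, where $Z_0$ is
$\HH$-valued and $\cF_0$-measurable. Suppose that almost surely
$Z\in L^q(0,T;\VV)$, $a\in L^{q/(q-1)}(0,T;\VV^*)$ and
$b\in L^2(0,T;L_2(U;\HH))$. Then $Z$ is almost surely continuous in $\HH$, and
\[
d|Z_t|^2=\big(2\la a_t,Z_t\ra+\|b_t\|^2\big)dt+2\la Z_t,b_t\,dW_t\ra .
\]
\end{lemma}

\begin{lemma}[{\cite[Lemma 1.1]{GK96}}]\label{lGK}
A sequence $(Z_n)$ of random elements of a Polish space converges in
probability if and only if, for any two subsequences $(n_k)$ and $(m_k)$, some
subsequence of $(Z_{n_k},Z_{m_k})$ converges in law to a limit supported on the
diagonal.
\end{lemma}

\begin{lemma}[{\cite[Theorem 8.2]{DZ}}]\label{lrep}
Let $M$ be a continuous square integrable martingale in a separable Hilbert
space $E$, with $M_0=0$ and quadratic variation $\int_0^tb_sb_s^*\,ds$ for a
predictable $L_2(U;E)$-valued process $b$. Then an extension of the stochastic
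basis carries a cylindrical Wiener process $W$ on $U$ such that
$M_t=\int_0^tb_s\,dW_s$.
\end{lemma}

\end{document}
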